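\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide, amssymb, amsmath, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{$\mathbb{A}^1$-connected varieties are homotopy retracts of rational varieties}
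\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether a smooth, proper, $\A^1$-connected variety is retract rational. We show that this is true up to $\A^1$-homotopy. In fact, a smooth variety over any field, proper or not, is $\A^1$-connected if and only if it is an $\A^1$-homotopy retract of a smooth affine variety covered by affine spaces. In the same sense, a smooth, proper, rationally chain connected variety with a rational point, over a perfect field, is unirational up to $\A^1$-homotopy. If such a variety is $\A^1$-naive, then it is unirational.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $\cH(k)$ be the $\A^1$-homotopy category of Morel and Voevodsky \cite{MV}. Its objects, called spaces, are the simplicial Nisnevich sheaves on the category $Sm_k$ of smooth, separated $k$-schemes of finite type. We write $[-,-]$ for the morphisms in $\cH(k)$. The sheaf $\pi_0^{\A^1}(\cX)$ is the sheafification of $U \mapsto [U,\cX]$, and $\cX$ is called $\A^1$-connected when this sheaf is a point.

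Asok and Morel found two geometric sources of $\A^1$-connected varieties. The first consists of the varieties that are \emph{covered by affine spaces}, that is, which have an open cover by copies of $\A^N_k$ (see \cite[Definition 2.2.10 and Lemma 2.2.11]{AM}, and Lemma \ref{lemma generic criterion} below). The second consists of the smooth, proper varieties that are \emph{retract rational}, that is, which have a dense open subset that is a retract of an open subset of an affine space (see \cite[Theorem 2.3.6]{AM}, and \cite{KS} for positive characteristic). Over an infinite field, Balwe and Rani \cite{BR} showed that varieties of the second kind are even naively $\A^1$-connected, and Banecki \cite{Banecki} showed that the retraction can be chosen around any given point.

Whether every smooth, proper, $\A^1$-connected variety is retract rational is an open question (see \cite[Remark 2.3.11]{AM}, \cite{BR} and \cite[Remark 2.4]{Sawant}). The answer is positive for compactifications of tori, by work of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, and of semisimple, simply connected groups over infinite fields, by a recent theorem of Sawant \cite{Sawant}. These proofs depend on the group structure. In the other direction, Fiammengo and L\"uders \cite{FL} have shown that $\A^1$-connectedness is strictly stronger than the existence of a decomposition of the diagonal, even for rationally connected complex varieties.

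We prove that both results of Asok and Morel have a converse, once the retraction is allowed to be a morphism of $\cH(k)$. Let us call $X$ a \emph{homotopy retract} of $W$ if there are $\iota \in [X,W]$ and $\rho \in [W,X]$ with $\rho \circ \iota = \mathrm{id}_X$. This condition involves the whole of $X$, and not only a dense open subset.

\begin{theorem}
\label{main theorem}
Let $k$ be any field and let $X$ be a smooth variety over $k$. The following are equivalent:
\begin{enumerate}
\item $X$ is $\A^1$-connected.
\item $X$ is a homotopy retract of a smooth affine variety covered by affine spaces.
\end{enumerate}
If $X$ is proper, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{2}
\item $X$ is a homotopy retract of a smooth rational variety.
\item $X$ is a homotopy retract of a smooth retract rational variety.
\end{enumerate}
\end{theorem}

Thus, a property of $\A^1$-homotopy types which passes to retracts, and which holds for varieties covered by affine spaces, holds for all smooth $\A^1$-connected varieties. The word ``retract'' cannot be dropped: there is a smooth, projective, $\A^1$-connected variety over $\Q$ that is not $\A^1$-weakly equivalent to any smooth rational variety (Proposition \ref{proposition sharp}).

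The method also applies to the question of whether rationally connected varieties are unirational. We call a proper variety $X$ \emph{rationally chain connected} if, over every algebraically closed extension of $k$, any two points of $X$ are joined by a chain of rational curves. By a \emph{smooth alteration} of $X$ we mean a surjective, generically finite morphism $S \to X$, where $S$ is a smooth, proper variety. In characteristic $0$, $X$ is unirational if and only if some smooth alteration of $X$ factors through a smooth rational variety. The homotopical form of this condition turns out to be rational chain connectedness.

\begin{theorem}
\label{theorem rcc}
Let $k$ be a perfect field and let $X$ be a smooth, proper variety over $k$ with $X(k) \neq \emptyset$. Then $X$ is rationally chain connected if and only if some smooth alteration of $X$ factors, in $\cH(k)$, through a smooth rational variety. This variety may be chosen to be affine and covered by affine spaces.
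\end{theorem}

This bears on the comparison of naive and genuine homotopies. If $X$ is $\A^1$-naive in the sense of \cite[Subsection 2.1]{AHW}, then for every smooth affine $W$, the set $[W,X]$ consists of the morphisms of schemes $W \to X$, taken up to naive $\A^1$-homotopy. The following corollary shows that proving this for all rationally connected varieties is at least as hard as proving that they are all unirational.

\begin{corollary}
\label{corollary naive}
Let $k$ be a perfect field and let $X$ be a smooth, proper, rationally chain connected variety over $k$ with $X(k) \neq \emptyset$. Suppose that for every smooth affine variety $W$, every element of $[W,X]$ is the class of a morphism of schemes. Then there is a dominant morphism $\A^N_k \to X$ for some $N$. In particular, $X$ is unirational over $k$.
\end{corollary}

We do not settle the two birational questions themselves. The maps that we construct are glued from morphisms on a Nisnevich cover along homotopies, and we cannot show that they come from rational maps. We also do not know whether, for projective $X$, the rational variety in Theorem \ref{main theorem}(3) can be chosen to be projective.

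Section \ref{section preliminaries} begins with an informal account of the argument and then provides its three ingredients. In Section \ref{section main}, we prove a factorization theorem and deduce the above results from it.

\begin{notation} \mbox{}
\begin{enumerate}
\item A variety is an integral, separated $k$-scheme of finite type. It need not be geometrically integral. Rationality always means rationality over $k$.
\item If $z$ is a regular function on a scheme $S$, then $S_z$ is the open subscheme on which $z$ is invertible.
\item Let $\cX$ be a space with a chosen element $x_0 \in [\Spec k, \cX]$. For $Y$ in $Sm_k$, a class $\alpha \in [Y,\cX]$ is \emph{null} if it is the pullback of $x_0$. It is \emph{generically null} if its restriction to some dense open subset of $Y$ is null.
\item For a proper variety $X$ and a field $L \supset k$, we write $X(L)/R$ for the set of $L$-points modulo chains of morphisms $\A^1_L \to X$. This is Manin's $R$-equivalence.
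\end{enumerate}
\end{notation}

\section{Preliminaries}
\label{section preliminaries}

We start by explaining how the results of this section will be used.

By Jouanolou's trick, we may replace $X$ by a smooth affine variety $S$. If it is $\A^1$-connected, the identity map is null on some dense open subset $S_z$. Embed $S$ in an affine space. There is an \'etale neighbourhood $V$ of $S$ with a retraction $r : V \to S$, and one would like to glue $r$ to the constant map on the complement of $S$. For this, $r$ should be null on $V \setminus S$. There is no reason for that to hold, since the divisor $r^*z = 0$ is not contained in $S$. Nor can we add this divisor to $S$, because it need not descend from $V$ to the affine space.

The remedy is to blow up the subscheme of $S$ defined by $z^2$, and to keep only one chart. After this birational modification, $r^*z$ is a unit multiple of $z$ near the preimage of $S$. So the divisor descends, and the gluing can be carried out. This is done in subsection \ref{subsection modification}, where we also show that the modification is locally isomorphic to affine space along $S$.

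It remains to enlarge these local charts to whole affine spaces. In subsection \ref{subsection gluing}, we recall that a generically null map is null on a neighbourhood of every point. So the glued map extends over the enlarged charts. The resulting scheme need not be separated, and this is repaired by the construction in subsection \ref{subsection jouanolou}.

\subsection{Gluing homotopy classes}
\label{subsection gluing}

A fibrant space takes elementary Nisnevich squares to homotopy cartesian squares. We only need the following consequence.

\begin{fact}[See {\cite[Section 3.1]{MV}}]
\label{fact gluing}
Let $p : V \to Y$ be an \'etale morphism in $Sm_k$ which is an isomorphism over a closed subscheme $T \subset Y$. Let $\cX$ be a space. If $\alpha \in [V,\cX]$ and $\beta \in [Y \setminus T,\cX]$ have the same pullback to $V \setminus p^{-1}(T)$, then some class in $[Y,\cX]$ pulls back to $\alpha$ and to $\beta$. In particular, this applies to a cover of $Y$ by two open subsets.
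\end{fact}

We will use Gabber's presentation lemma twice.

\begin{fact}[See {\cite[Theorem 3.1.1]{CTHK}} for infinite $k$ and {\cite[Theorem 1.1]{HK}} for finite $k$]
\label{fact gabber}
Let $Y$ be a smooth variety of dimension $n \geq 1$, let $Z \subsetneq Y$ be a reduced closed subscheme and let $y$ be a closed point of $Z$. There exist an open neighbourhood $Y'$ of $y$, an open subset $E \subset \A^{n-1}_k$ and an \'etale morphism $\phi : Y' \to \A^1_E$ with the following properties. The scheme $Z' = Z \cap Y'$ is finite over $E$, the restriction $\phi|_{Z'}$ is a closed immersion, and $\phi^{-1}(\phi(Z')) = Z'$.
\end{fact}

The next two lemmas are standard applications of this fact (compare \cite{CTHK}, \cite[Lemma 6.1.4]{Morel} and \cite{BHS}). We include proofs of the forms that we need.

\begin{lemma}
\label{lemma locally null}
Let $Y$ be a smooth variety and let $\alpha \in [Y,\cX]$ be generically null. Then $Y$ is covered by Zariski open subsets on which $\alpha$ is null.
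\end{lemma}

\begin{proof}
Suppose that $\alpha$ is null outside the closed subset $Z \subsetneq Y$. It is enough to find a suitable neighbourhood of each closed point $y$ of $Z$. Choose $\phi : Y' \to \A^1_E$ as in Fact \ref{fact gabber}. Since $T = \phi(Z')$ is finite over $E$, it is closed in $\PP^1_E$, and it misses the section at $\infty$. By Fact \ref{fact gluing}, there is a class $\gamma \in [\PP^1_E,\cX]$ which is null on $\PP^1_E \setminus T$ and satisfies $\phi^*\gamma = \alpha|_{Y'}$.

A class on an affine line over $E$ is null as soon as it is null on one section. The class $\gamma$ is null on the section at $\infty$. Hence it is null on the complement of the section at $0$, and in particular on the section at $1$. It follows that $\gamma$ is null on $\A^1_E$. Thus $\alpha|_{Y'}$ is null.
\end{proof}

\begin{lemma}
\label{lemma generic criterion}
A smooth variety $X$ is $\A^1$-connected if and only if $\mathrm{id}_X$ is generically null with respect to some $x_0 \in X(k)$. In particular, a variety covered by affine spaces is $\A^1$-connected.
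\end{lemma}

\begin{proof}
The morphism $X \to \pi_0^{\A^1}(X)$ is an epimorphism of Nisnevich sheaves, by \cite[Section 2, Corollary 3.22]{MV}. If $X$ is $\A^1$-connected, it therefore has a $k$-point $x_0$. The stalk of $\pi_0^{\A^1}(X)$ at the generic point of $X$ is $\varinjlim [U,X]$, where $U$ ranges over the dense open subsets of $X$. As this stalk is a point, $\mathrm{id}_X$ is generically null.

Conversely, if $\mathrm{id}_X$ is generically null, Lemma \ref{lemma locally null} shows that the epimorphism $X \to \pi_0^{\A^1}(X)$ is constant, with value the class of $x_0$. So $\pi_0^{\A^1}(X) = \ast$. The last assertion follows because $\A^N_k$ is $\A^1$-contractible.
\end{proof}

\subsection{A modification of affine space}
\label{subsection modification}

The following lemma is the geometric core of the paper.

\begin{lemma}
\label{lemma modification}
Let $S = \Spec B$ be a smooth affine variety and let $z \in B$ be non-zero. There exist a smooth variety $O$, closed subschemes $S \subset T \subsetneq O$, an \'etale morphism $p : V \to O$ in $Sm_k$ and a morphism $r : V \to S$ such that the following conditions hold:
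\begin{itemize}
\item[(a)] $O$ is covered by open subsets that are isomorphic to open subsets of an affine space $\A^M_k$.
\item[(b)] $p$ is an isomorphism over $T$, and $r$ is the identity on $p^{-1}(S) \cong S$.
\item[(c)] $r$ maps $V \setminus p^{-1}(T)$ into $S_z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n = \dim S$. Choose a closed immersion $S \subset \A^N_k$ with $N \geq 1$, and put $M = N + n$. We view $S$ as a closed subscheme of
\[
\A^M_k = \Spec P, \qquad P = k[x_1,\ldots,x_N,u_1,\ldots,u_n],
\]
lying in the subspace $u_1 = \cdots = u_n = 0$. Let $I \subset P$ be its ideal. We lift $z$ to an element of $P$, which we also denote by $z$, and define
\[
D = \Spec P[I/z^2], \qquad \text{where } P[I/z^2] \subset P[1/z].
\]
Thus $D$ is the chart of the blowup of $\A^M_k$ at the ideal $\langle z^2, I\rangle$ on which $z^2$ generates this ideal. The morphism $\pi : D \to \A^M_k$ is an isomorphism over the locus $z \neq 0$. The homomorphism $P[1/z] \to B[1/z]$ kills $I/z^2$, so it maps $P[I/z^2]$ onto $B$. This gives a closed immersion $S \subset D$ lifting $S \subset \A^M_k$.

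\medskip
\emph{Step 1: Every closed point $s$ of $S$ has a neighbourhood in $D$ that is isomorphic to an open subset of $\A^M_k$.}

This is clear if $z(s) \neq 0$, so we assume that $z(s) = 0$. Apply Fact \ref{fact gabber} to the reduced zero locus of $z$ in $S$. We obtain a morphism $\phi = (\phi_1,\ldots,\phi_n)$ from a neighbourhood of $s$ to $\A^n_k = \Spec k[v_1,\ldots,v_n]$. Let $A$ be the local ring of $\A^n_k$ at $\phi(s)$ and let $B_s = \cO_{S,s}$. Then $A \to B_s$ is faithfully flat, and there is an ideal $\mathfrak{a} \subset A$ such that $\mathfrak{a}B_s = \sqrt{zB_s}$ and $A/\mathfrak{a} \cong B_s/\mathfrak{a}B_s$. By induction, $A \to B_s/\mathfrak{a}^jB_s$ is surjective for all $j$. Hence $A \to B_s/z^3B_s$ is surjective.

Choose $a \in A$ whose image is congruent to $z^2$ modulo $z^3$. As $z(s) = 0$, this image is a unit multiple of $z^2$. After multiplying by a unit of $A$, we may assume that $a$ is a polynomial in $v$. The homomorphism
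\begin{equation}
\label{equation thick divisor}
A/aA \to B_s/z^2B_s
\end{equation}
is surjective, and it is injective by faithful flatness. In particular, there are $\psi_1,\ldots,\psi_N \in A$ such that $\psi_j(\phi) \equiv x_j$ modulo $z^2B_s$.

Lift each $\phi_i$ to a rational function $\widetilde\phi_i$ in $x_1,\ldots,x_N$ that is regular at $s$. We define rational functions on $\A^M_k$ by
\[
v_i = u_i + \widetilde\phi_i(x) \quad (1 \leq i \leq n), \qquad y_j = x_j - \psi_j(v) \quad (1 \leq j \leq N).
\]
Each of the substitutions $(x,u) \mapsto (x,v)$ and $(x,v) \mapsto (y,v)$ is an automorphism of the open set on which the relevant denominators do not vanish. So $(y,v)$ defines an open immersion of a neighbourhood of $s$ in $\A^M_k$ into $\Spec k[y,v]$. Note that $v$ restricts to $\phi$ on $S$.

Let $\Lambda$ be the local ring of $\A^M_k$ at $s$. By construction, $\langle a(v), y_1,\ldots,y_N\rangle \subset \langle z^2, I\rangle$ in $\Lambda$. Consider the homomorphisms
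\[
A/aA \to \Lambda/\langle a(v), y_1,\ldots,y_N\rangle \to \Lambda/\langle z^2,I\rangle = B_s/z^2B_s.
\]
The first one is an isomorphism because $(y,v)$ is an open immersion near $s$. The composition is the isomorphism (\ref{equation thick divisor}). So the two ideals are equal, and they remain equal on a neighbourhood of $s$. Over this neighbourhood, $D$ is therefore an open subscheme of the blowup of $\Spec k[y,v]$ at $\langle a, y_1,\ldots,y_N\rangle$.

The function $a(v)/z^2$ is regular on $D$ at $s$, and its restriction to $S$ is a unit at $s$. So it is a unit of $\cO_{D,s}$, which means that $s$ lies in the chart of this blowup on which $a$ generates the ideal. That chart is
\[
\Spec k[y_1/a,\ldots,y_N/a,v_1,\ldots,v_n] \cong \A^M_k.
\]
This completes Step 1.

We let $O \subset D$ be the union of these neighbourhoods. It is a smooth variety which contains $S$ and satisfies (a). We set $T = \pi^{-1}(S) \cap O$. Since $\pi$ is birational and $M > n$, we have $T \neq O$.

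\medskip
\emph{Step 2: Construction of $p$ and $r$.}

The $P$-algebra $P \otimes_k B$ is smooth and maps onto $P/I = B$. By \cite[Tag 07M7]{Stacks}, there are an \'etale $P$-algebra $P'$ with $P'/IP' = B$ and a $k$-algebra homomorphism $r_0 : B \to P'$ that reduces to the identity modulo $I$. Put $V_1 = D \times_{\A^M_k} \Spec P'$, and let $r : V_1 \to S$ be the morphism induced by $r_0$. The projection $V_1 \to D$ is \'etale. It maps the closed subscheme $T_1 \subset V_1$ defined by $I$ isomorphically onto $\pi^{-1}(S)$, and $r$ is the identity on the copy of $S$ in $T_1$.

We have $r_0(z) - z \in IP'$ and $I \cdot \cO(V_1) \subset z^2 \cdot \cO(V_1)$. So there is a function $g$ on $V_1$ such that
\begin{equation}
\label{equation unit multiple}
r^*z = z + z^2g = z(1 + zg), \qquad z^2g \in I \cdot \cO(V_1).
\end{equation}
The function $(zg)^2$ vanishes on $T_1$, and so $1 + zg$ is invertible along $T_1$. Let $V \subset V_1$ be the open subset of points which lie over $O$ and at which $1 + zg$ is invertible. Then the projection $p : V \to O$ satisfies (b).

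The inclusion $I \cdot \cO(V_1) \subset z^2 \cdot \cO(V_1)$ also shows that the zero locus of $z$ in $V_1$ is contained in $T_1$. So $z$ is invertible on $V \setminus p^{-1}(T)$. By (\ref{equation unit multiple}), $r^*z$ is invertible there too. This proves (c).
\end{proof}

\begin{remark}
Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO} use affine modifications of a similar kind, together with Jouanolou's trick, to construct smooth models of $\PP^1$-suspensions. The non-reduced centre that we use is needed for the factorization in (\ref{equation unit multiple}). Step 1 adapts to this centre the idea behind the local rationality of blowups along smooth subvarieties, for which see \cite{Gromov} and \cite{BB}.
\end{remark}

\subsection{Jouanolou devices}
\label{subsection jouanolou}

We need Thomason's form of Jouanolou's trick (see \cite[Proposition 4.4]{Weibel}), which does not require separatedness.

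\begin{lemma}
\label{lemma jouanolou}
Let $Y$ be a smooth integral $k$-scheme covered by non-empty affine open subsets $Y_1,\ldots,Y_m$ whose pairwise intersections are affine. Then there is a torsor $q : W \to Y$ under a vector bundle such that $W$ is a smooth affine variety. If $Y_i$ is an affine space, then so is $q^{-1}(Y_i)$.
\end{lemma}

\begin{proof}
Each inclusion $Y_i \to Y$ is an affine morphism, so $Y \setminus Y_i$ is empty or of pure codimension $1$. As $Y$ is regular, $Y_i$ is the non-vanishing locus of a section $s_i$ of a line bundle $L_i$. Let $W$ be the subscheme of the total space of $\bigoplus_i L_i^{-1}$ defined by $\sum_i t_is_i = 1$. It is a torsor under the kernel of the surjection $\bigoplus_i L_i^{-1} \to \cO_Y$.

Over $Y_i$ we can solve for $t_i$. Thus $q^{-1}(Y_i)$ is the total space of $\bigoplus_{j \neq i} L_j^{-1}|_{Y_i}$, which is affine, and which is an affine space if $Y_i$ is one. The functions $t_is_i$ on $W$ add up to $1$, and the non-vanishing locus of $t_is_i$ is a principal open subset of $q^{-1}(Y_i)$. Hence $W$ is affine.
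\end{proof}

\section{Rationality up to homotopy}
\label{section main}

In subsection \ref{subsection factorization}, we prove a factorization theorem in which the target is an arbitrary space. Theorem \ref{main theorem} is deduced in subsection \ref{subsection connected}, and the results on rationally chain connected varieties in subsection \ref{subsection rcc}.

\subsection{Factoring generically null maps}
\label{subsection factorization}

\begin{theorem}
\label{theorem factorization}
Let $k$ be any field, let $\cX$ be a space and let $x_0 \in [\Spec k,\cX]$. Let $S$ be a smooth variety and let $f \in [S,\cX]$ be generically null. Then $f$ factors in $\cH(k)$ through a smooth affine variety covered by affine spaces.
\end{theorem}

\begin{proof}
A torsor under a vector bundle is an $\A^1$-weak equivalence. So, by Lemma \ref{lemma jouanolou}, we may assume that $S$ is affine. Choose a non-zero function $z$ on $S$ such that $f$ is null on $S_z$, and let $O$, $T$, $p$ and $r$ be as in Lemma \ref{lemma modification}.

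By condition (c), the class $f \circ r \in [V,\cX]$ is null on $V \setminus p^{-1}(T)$. By Fact \ref{fact gluing}, there is a class $F \in [O,\cX]$ which is null on $O \setminus T$ and satisfies $F \circ p = f \circ r$. Condition (b) then gives
\begin{equation}
\label{equation extension}
F|_S = f.
\end{equation}

Since $T \neq O$, the class $F$ is generically null. By Lemma \ref{lemma locally null} and condition (a), we can cover $O$ by non-empty affine open subsets $O_1,\ldots,O_m$ such that $F$ is null on each $O_i$ and each $O_i$ has an open immersion into a copy $Y_i$ of $\A^M_k$. Let $Y$ be the scheme obtained by gluing each $Y_i$ to $O$ along $O_i$. It is smooth and integral, it is covered by the $Y_i$, and
\[
Y_i \cap O = O_i, \qquad Y_i \cap Y_j = O_i \cap O_j \quad (i \neq j).
\]
These intersections are affine because $O$ is separated. Let $q : W \to Y$ be given by Lemma \ref{lemma jouanolou}. Then $W$ is a smooth affine variety, covered by the affine spaces $q^{-1}(Y_i)$.

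For $0 \leq i \leq m$, put $W_i = q^{-1}(O \cup Y_1 \cup \cdots \cup Y_i)$. We construct classes $\rho_i \in [W_i,\cX]$, each extending the previous one, starting with $\rho_0 = F \circ q$. The variety $W_i$ is the union of $W_{i-1}$ and $q^{-1}(Y_i)$, and these two open subsets intersect in $q^{-1}(O_i)$. There, $\rho_{i-1}$ is the pullback of $F|_{O_i}$, which is null. So, by Fact \ref{fact gluing}, we can glue $\rho_{i-1}$ to the null class on $q^{-1}(Y_i)$ to obtain $\rho_i$. Let $\rho = \rho_m \in [W,\cX]$.

As $S$ is affine, the torsor $q$ has a section over $S$. So the inclusion $S \subset O$ lifts to a morphism $\iota : S \to W_0 \subset W$. By (\ref{equation extension}), we have $\rho \circ \iota = F \circ q \circ \iota = f$.
\end{proof}

For a proper target, this theorem has a converse. We use the sheaf of birational $\A^1$-connected components.

\begin{fact}[See {\cite[Theorem 6.2.1]{AM}}]
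\label{fact birational sheaf}
Let $X$ be a proper variety over $k$. There exist a Nisnevich sheaf of sets $\cB$ on $Sm_k$ and a morphism $X \to \cB$ with the following properties. The sheaf $\cB$ is $\A^1$-invariant, and $\cB(Y) \to \cB(U)$ is bijective whenever $U$ is a dense open subset of $Y$. For every finitely generated, separable extension $L/k$, the morphism induces a bijection $X(L)/R \to \cB(L)$.
\end{fact}

\begin{proposition}
\label{proposition proper target}
Let $X$ be a smooth, proper variety and let $f : S \to X$ be a morphism from a smooth variety. The following are equivalent:
\begin{itemize}
\item[(i)] The point of $X(k(S))$ defined by $f$ is $R$-equivalent to a point of $X(k)$.
\item[(ii)] $f$ is generically null with respect to some point of $X(k)$.
\item[(iii)] $f$ factors in $\cH(k)$ through a smooth affine variety covered by affine spaces.
\item[(iv)] $f$ factors in $\cH(k)$ through a smooth retract rational variety.
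\end{itemize}
\end{proposition}

\begin{proof}
A chain of affine lines over $k(S)$ spreads out to a chain of $\A^1$-homotopies over a dense open subset of $S$. So (i) implies (ii). Theorem \ref{theorem factorization} shows that (ii) implies (iii), and clearly (iii) implies (iv).

Suppose that $f = \rho \circ \iota$, where $\rho \in [W,X]$ and $W$ is smooth and retract rational. Let $\cB$ be as in Fact \ref{fact birational sheaf}. An $\A^1$-invariant sheaf of sets is $\A^1$-local, so $[Y,\cB] = \cB(Y)$ for all $Y$ in $Sm_k$. Thus $\rho$ determines a section $\sigma \in \cB(W)$.

Choose a dense open subset $U \subset W$, an open subset $\Omega$ of some $\A^N_k$, and morphisms $U \to \Omega \to U$ whose composition is the identity. Since $\cB(\Omega) = \cB(\A^N_k) = \cB(k)$, the pullback of $\sigma$ to $\Omega$ is constant. Hence so is $\sigma|_U$, and hence so is $\sigma$. Its value is the class of some $x_0 \in X(k)$. Composing with $\iota$, we see that $f$ and $x_0$ have the same image in $\cB(S) = X(k(S))/R$. This proves (i).
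\end{proof}

\subsection{$\A^1$-connected varieties}
\label{subsection connected}

\begin{proof}[Proof of Theorem \ref{main theorem}]
If $X$ is $\A^1$-connected, then $\mathrm{id}_X$ is generically null by Lemma \ref{lemma generic criterion}. Applying Theorem \ref{theorem factorization} with $S = \cX = X$, we obtain (2). Conversely, suppose that $X$ is a homotopy retract of a variety $W$ covered by affine spaces. Then $\pi_0^{\A^1}(X)$ is a retract of $\pi_0^{\A^1}(W)$, which is a point by Lemma \ref{lemma generic criterion}. So (1) holds.

It is clear that (2) implies (3) and that (3) implies (4). If $X$ is proper and (4) holds, then Proposition \ref{proposition proper target} shows that $\mathrm{id}_X$ is generically null. By Lemma \ref{lemma generic criterion}, $X$ is $\A^1$-connected.
\end{proof}

We now show that retracts cannot be avoided.

\begin{proposition}
\label{proposition sharp}
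There is a smooth, projective, $\A^1$-connected variety over $\Q$ that is not isomorphic in $\cH(\Q)$ to any smooth rational variety.
\end{proposition}

\begin{proof}
We write $\overline{Y}$ for the base change of a variety $Y$ to $\overline{\Q}$, and we use the standard results on tori and Picard modules from \cite{CTS} and \cite{Voskresenskii}. Let a cyclic group of order $47$ permute $47$ variables cyclically. The field of invariants over $\Q$ is the function field of a torus. It is retract rational (see \cite{Saltman}), but not stably rational (see \cite{Swan} and \cite{Voskresenskii}). Let $X$ be a smooth, projective compactification of this torus. It is $\A^1$-connected by \cite[Theorem 2.3.6]{AM}. The Galois lattice $\Pic \overline{X}$ is flasque, and it is not stably permutation because the torus is not stably rational.

Suppose that $X$ is isomorphic in $\cH(\Q)$ to a smooth rational variety $W$. Units and Picard groups of smooth schemes are representable in $\cH(\Q)$, by \cite[Section 4, Proposition 3.8]{MV}. We apply this to $X \times \Spec L$ and $W \times \Spec L$ for all finite Galois extensions $L/\Q$. It follows that $\overline{W}$ has only constant units, and that $\Pic \overline{W} \cong \Pic \overline{X}$ as Galois modules. So, for a smooth compactification $W^c$ of $W$, we have an exact sequence
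\[
0 \to \Pi \to \Pic \overline{W^c} \to \Pic \overline{X} \to 0,
\]
where $\Pi$ is the permutation lattice on the boundary divisors. An extension of a flasque lattice by a permutation lattice splits. Since $W^c$ is rational, $\Pic \overline{W^c}$ is stably permutation. Hence so is $\Pic \overline{X}$, which is a contradiction.
\end{proof}

\subsection{Rationally chain connected varieties}
\label{subsection rcc}

\begin{proof}[Proof of Theorem \ref{theorem rcc}]
Since $X$ is smooth and has a $k$-point $x_0$, it is geometrically integral. Let $K = k(X)$ and let $\eta \in X(K)$ be the generic point.

Suppose that $X$ is rationally chain connected. Then $\eta$ and $x_0$ are $R$-equivalent over an algebraic closure of $K$, and hence over some finite extension $K'$ of $K$. By \cite[Theorem 4.1]{deJong}, the normalization of $X$ in $K'$ has an alteration $S$ which is regular and proper over $k$. As $k$ is perfect, $S$ is smooth. The smooth alteration $S \to X$ satisfies condition (i) of Proposition \ref{proposition proper target}. So it factors in $\cH(k)$ through a smooth affine variety covered by affine spaces.

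Conversely, suppose that a smooth alteration $S \to X$ factors in $\cH(k)$ through a smooth rational variety. By Proposition \ref{proposition proper target}, $\eta$ is joined to some $x_1 \in X(k)$ by a chain of rational curves over an algebraic closure of $K$. Such chains specialize in a proper variety (see \cite[Section II.2]{Kollar}). So every geometric point of $X$ is joined to $x_1$ by a chain of rational curves, and $X$ is rationally chain connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary naive}]
By Theorem \ref{theorem rcc}, there is a smooth alteration $f : S \to X$ such that $f = \rho \circ \iota$ in $\cH(k)$, where $\rho \in [W,X]$ and $W$ is a smooth affine variety covered by affine spaces. By hypothesis, $\rho$ is the class of a morphism $g : W \to X$. We claim that every closed point $x$ of $X$ lies in the image of $g$.

Let $n = \dim X$. The functor $\CH^n$ on $Sm_k$ is representable in $\cH(k)$ (see \cite[Section 2]{Voevodsky} and \cite[Lecture 19]{MVW}). So $f^*[x] = \iota^*g^*[x]$ in $\CH^n(S)$. If $g$ factored through $X \setminus \{x\}$, we would have $g^*[x] = 0$, and hence $f^*[x] = 0$. But the projection formula gives
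\[
\deg f_*f^*[x] = [k(S) : k(X)] \cdot \deg [x] \neq 0.
\]
This proves the claim. Thus $g$ is dominant, and so is its restriction to any of the affine spaces that cover $W$.
\end{proof}

\end{document}
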